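\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\FF}{\mathscr F}
\newcommand{\DD}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hf}{H_{\rm f}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[NcHO on Fock space]{Spectral analysis of non-commutative harmonic oscillators on Fock space: the lowest eigenvalue up to spectral collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-commutative harmonic oscillator on the boson Fock space,
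$$H=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\otimes d\Gamma(\omega)+\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}\otimes\big(a(f)^2-a^*(f)^2\big),$$
is bounded below exactly when $\|\omega^{-1/2}f\|^2\le\sqrt{\alpha\beta}$. Hiroshima and Sasaki asked for the existence and the multiplicity of its ground state. We show that for $\alpha\ne\beta$ a ground state exists and is unique in this whole range, the case of equality included. The field may be massless, and no infrared regularity is assumed. For $\alpha=\beta$ the multiplicity is two or zero, according to an explicit test. The main result follows from a ground state theorem for finite-level systems with level-dependent quadratic coupling to a Bose field.
\end{abstract}
\maketitle

\section{Introduction}

The non-commutative harmonic oscillator of Parmeggiani and Wakayama \cite{PW} is the operator
$$Q(\alpha,\beta)=A\otimes\big(a^*a+\tfrac12\big)+\tfrac12J\otimes(a^2-a^{*2}),\qquad A=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
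in $\CC^2\otimes L^2(\RR)$. Hiroshima and Sasaki \cite{HS} proved that its lowest eigenvalue is simple when $\alpha,\beta>0$, $\alpha\beta>1$ and $\alpha\neq\beta$. In the last section of their paper they replaced the single oscillator by a quantum field, and asked whether a ground state still exists and what its multiplicity is.

Their operator is defined as follows. Let $\FF$ be the boson Fock space over a separable space $\hh=L^2(M)$, with vacuum $\Omega$ and number operator $N$. We take $a(f)$ antilinear in $f$, and put $\phi(f)=(a^*(f)+a(f))/\sqrt2$ and $\pi(f)=i(a^*(f)-a(f))/\sqrt2$. Let $\omega$ be the multiplication by an almost everywhere positive function, whose infimum may be zero, and let $\Hf=d\Gamma(\omega)$. For $\alpha,\beta>0$ and $0\ne f\in\hh$,
\begin{equation}\label{H}
\begin{split}
H&=A\otimes\Hf+J\otimes\big(i\phi(f)\pi(f)+\tfrac12\|f\|^2\big)\\
&=A\otimes\Hf+\tfrac12J\otimes\big(a(f)^2-a^*(f)^2\big).
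\end{split}
\end{equation}
The strength of the coupling is measured by
$$\kappa=\|\omega^{-1/2}f\|^2/\sqrt{\alpha\beta}\in(0,\infty].$$
We write $E(K)=\inf\Spec(K)$ for a self-adjoint operator $K$, and $E=E(H)$. A ground state of $K$ is an eigenvector with eigenvalue $E(K)$. A vector is even if $(-1)^N$ fixes it.

Let us recall what is known. For one mode, the proof in \cite{HS} rests on a theorem of Wakayama \cite{Wak}, which uses Heun's equation. Nakahama \cite{Nak} identified the eigenvalue problem of $Q$ with that of the two-photon Rabi model. Hiroshima and Shirai \cite{HSh} then studied the ground states of both models by Feynman--Kac formulas. At $\kappa=1$ the one-mode Rabi model undergoes spectral collapse: continuous spectrum appears, with bound states below it \cite{DXBC,LBC}.

For a field, spin-boson models with quadratic or higher terms are treated in \cite{MS,Tak,Ter,DM}. The existence theorems for massless fields in \cite{Tak,DM} assume infrared regularity, that is, $\omega^{-1}f\in\hh$. In addition the coupling is small in \cite{Tak}, and the quadratic term does not depend on the spin in \cite{DM}. Without infrared regularity the question is delicate. The linearly coupled spin-boson model then has a ground state at small coupling \cite{HH,HHS}, but loses it at large coupling for the usual form factors \cite{BHKP}. For $\alpha=\beta$, $H$ splits into two scalar quadratic Hamiltonians, whose ground states for $\kappa<1$ are known \cite{NNS,Der}. We know of no earlier result on ground states of \eqref{H} for $\alpha\neq\beta$ and infinitely many modes.

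Here we answer the question of \cite{HS} for all $\alpha,\beta,\omega$ and $f$. The dimension of $\ker(H-E)$ is given by the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
&$\kappa<1$&$\kappa=1$&$\kappa>1$\\\hline
$\alpha\ne\beta$&$1$&$1$&$E=-\infty$\\
$\alpha=\beta$&$2$&$0$ or $2$&$E=-\infty$
\end{tabular}
\end{center}
The first row is our main result, Theorem \ref{main}. The alternative in the second row is decided in Theorem \ref{equal}, and for form factors with a power law at low energy the entry is $0$. For these, it is the non-commutativity of $A$ and $J$ that produces the ground state at $\kappa=1$. Theorem \ref{main} is deduced from Theorems \ref{general} and \ref{binding}, which allow any finite number of levels. They also contain the simplicity theorem of \cite{HS}.

The hardest case is $\kappa=1$. There $H$ does not control $\Hf$, and an arbitrarily small linear perturbation can make it unbounded below. We obtain a ground state from a uniform bound on a susceptibility, as is done for linear coupling in \cite{HHS}; the compactness argument goes back to \cite{Ger}. To prove the bound we condition on the Euclidean path of the spin. The field is then Gaussian, and it is pinned whenever the spin visits a stable level. A binding condition, analogous to that of \cite{GLL}, makes long intervals without such visits exponentially rare. The picture is borrowed from the pinning of massless interfaces \cite{BV}.

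The sections are arranged as follows. Section \ref{s2} reduces $H$ to a system of quadratic Hamiltonians and sets up an approximation by finitely many modes. Section \ref{s3} states the main theorems. Uniqueness is proved in Section \ref{s4}, existence in Section \ref{s5}, and the binding condition in Section \ref{s6}. Section \ref{s7} treats $\alpha=\beta$.

\section{Reduction of $H$ and finite-mode approximation}\label{s2}

\subsection{Reduction of $H$}
Let $\DD$ be the set of finite-particle vectors in $D(\Hf)$, in $\FF$ or in $\CC^\ell\otimes\FF$. The first lemma is Carleman's argument for Jacobi matrices.

\begin{lemma}\label{esa}
Let $H_0$ be $\Hf$ or $A\otimes\Hf$. Let $I$ be a symmetric polynomial of degree two, with matrix coefficients, in finitely many creation and annihilation operators. Then $H_0+I$ is essentially self-adjoint on $\DD$.
\end{lemma}
\begin{proof}
Suppose that $(H_0+I)^*\Phi=\pm i\Phi$, and let $\Phi_m=1_{N\le m}\Phi$. Since $I1_{N\le m}$ is bounded, $\Phi_m\in\DD$. Pairing the equation with $\Phi_m$ and taking imaginary parts, we get
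$$\|\Phi_m\|^2\le|(I\Phi_m,\Phi-\Phi_m)|\le C(m+1)\|\Phi_{m+2}-\Phi_{m-2}\|^2 .$$
Hence $\sum_m\|\Phi_m\|^2/(m+1)<\infty$, and so $\Phi=0$.
\end{proof}

Such operators will be identified with their closures. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The next conjugation is the one used for one mode in \cite{Nak,HSh}.

\begin{lemma}\label{red}
$H$ is bounded below if and only if $\kappa\le1$. Suppose that $\kappa\le1$, and put $g=|f|/\|\omega^{-1/2}f\|$. For $\lambda\in\RR$, the operator $A^{-1/2}(H-\lambda)A^{-1/2}$ is equivalent, by a unitary commuting with $N$, to a constant plus
\begin{equation}\label{rabi}
\Hf-\frac\kappa2\sigma_3\big(\phi(g)^2-\pi(g)^2\big)-\Delta\sigma_1,\qquad\Delta=\frac{|\lambda(\alpha-\beta)|}{2\alpha\beta}.
\end{equation}
\end{lemma}
\begin{proof}
The second quantization of a phase replaces $f$ by $e^{i\pi/4}|f|$. With $f_0=(\alpha\beta)^{-1/4}|f|$, the operator in question becomes
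$$\Hf-\tfrac12\sigma_2\big(a(f_0)^2+a^*(f_0)^2\big)+\frac{\lambda(\alpha-\beta)}{2\alpha\beta}\sigma_3+{\rm const}.$$
A constant unitary takes the pair $(\sigma_2,\pm\sigma_3)$ to $(\sigma_3,\sigma_1)$, and $a^2+a^{*2}=\phi^2-\pi^2$. This gives \eqref{rabi}.

If $\kappa>1$, there is a real $\psi\in D(\omega)$ with $(\psi,\omega\psi)<(f_0,\psi)^2$. In the coherent state of amplitude $s\psi$ with $\sigma_2=1$, the expectation is $s^2\{(\psi,\omega\psi)-(f_0,\psi)^2\}+O(1)$, which tends to $-\infty$. If $\kappa\le1$, semiboundedness follows from \eqref{UV} below.
\end{proof}

\subsection{Systems of quadratic Hamiltonians}
Let $g_1,\dots,g_r\in D(\omega^{-1/2})$ be real functions such that the $\omega^{-1/2}g_a$ are orthonormal. Define $G:\CC^r\to\hh$ by $Ge_a=g_a$. Then $W=\omega^{-1/2}G$ is an isometry, and
$$\omega_0:=\omega-GG^*=\omega^{1/2}(1-WW^*)\omega^{1/2}\ge0$$
as forms. Write $\phi=(\phi(g_a))_{a=1}^r$ and $\pi=(\pi(g_a))_{a=1}^r$. On $\CC^\ell\otimes\FF$ we define
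\begin{equation}\label{K}
K=\bigoplus_{j=1}^\ell h_j-T,\qquad h_j=d\Gamma(\omega_0)+\tfrac12\phi\cdot U_j\phi+\tfrac12\pi\cdot V_j\pi .
\end{equation}
We always assume the following.
\begin{itemize}
\item[(a)] $U_j$ and $V_j$ are real positive semidefinite $r\times r$ matrices.
\item[(b)] $T$ is a symmetric $\ell\times\ell$ matrix with nonnegative entries, and the graph with edges $\{i,j\}$, $T_{ij}>0$, is connected.
\end{itemize}
The sign of the diagonal entries is no restriction, since a constant may be added to $K$. Clearly $h_j\geq0$. Up to a constant,
$$h_j=\Hf+\tfrac12\phi\cdot(U_j-1)\phi+\tfrac12\pi\cdot(V_j-1)\pi .$$
Thus \eqref{rabi} has the form \eqref{K}, up to a constant, with $\ell=2$, $r=1$ and
\begin{equation}\label{UV}
U_1=V_2=1-\kappa,\qquad U_2=V_1=1+\kappa,\qquad T=\Delta\sigma_1 .
\end{equation}
Conjugation by $\Gamma(i)$ takes $(\phi,\pi)$ to $(\pi,-\phi)$, and so exchanges the $U_j$ with the $V_j$.

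Let $P_j$ be the projection onto the $j$-th level. For $S\subset\{1,\dots,\ell\}$, put $P_S=\sum_{j\in S}P_j$, and let $K_S$ be the compression of $K$ to the range of $P_S$.

\subsection{Finite-mode approximation}
Choose increasing finite dimensional subspaces $\hh_n\subset D(\omega)$, spanned by real functions, whose union is a core for $\omega$. Let $\Pi_n$ be the projection onto $\hh_n$. Let $K_n$ be the compression of $K+N/n$ to the Fock space over $\hh_n$, tensored with $\CC^\ell$, and put $E_n=E(K_n)$. By Lemma \ref{esa}, the finite-particle vectors over $\bigcup_n\hh_n$ form a core for $K$. Hence
$$E(K)\le E_n\longrightarrow E(K),$$
and the same holds for $K_S$ and its approximants $K_{S,n}$.

On $\hh_n$ put $\omega_n=\Pi_n\omega\Pi_n+1/n$, $G_n=\Pi_nG$ and $W_n=\omega_n^{-1/2}G_n$. Then $G_nG_n^*\le\omega_n-1/n$ and $\|W_n\|\le1$. In the Schr\"odinger representation on $L^2(\RR^{\dim\hh_n})$ we have $\phi=G_n^*q$ and $\pi=G_n^*p$, where $p=-i\nabla_q$. Moreover $K_n=\bigoplus_jh_{j,n}-T$, with
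\begin{equation}\label{hn}
\begin{split}
h_{j,n}&=d\Gamma(\omega_n-G_nG_n^*)+\tfrac12\phi\cdot U_j\phi+\tfrac12\pi\cdot V_j\pi+c_{j,n}\\
&=\tfrac12p\cdot M_jp+\tfrac12q\cdot L_jq+{\rm const},
\end{split}
\end{equation}
where $0\le c_{j,n}\to0$ and
$$L_j=\omega_n+G_n(U_j-1)G_n^*,\qquad M_j=\omega_n+G_n(V_j-1)G_n^* .$$
Both matrices are at least $1/n$, and $M_j\le\Lambda\omega_n$ with $\Lambda=1+\max_j\|V_j\|$.

Thus $K_n$ has compact resolvent, and its eigenvectors are Schwartz functions. Mehler's kernel is strictly positive, so by (b) and the Dyson series in $T$, $e^{-tK_n}$ improves positivity. Hence $K_n$ has a unique normalized positive ground state $\Psi_n$, and $\Psi_n$ is even.

\begin{lemma}\label{conv}
Let $\mathcal F$ be a uniformly bounded family of functions on $(0,\infty)$ which is equicontinuous on compact sets. Then $\{F(\omega)W:F\in\mathcal F\}$ is precompact, and $\sup_{F\in\mathcal F}\|F(\omega_n)W_n-F(\omega)W\|\to0$.
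\end{lemma}
\begin{proof}
Extend $\omega_n$ by $1$ on $\hh_n^\perp$. Then $\omega_n\to\omega$ on a core, hence in the strong resolvent sense. Let $\zeta\in C_c(0,\infty)$ with $0\le\zeta\le1$. The functions $F(\lambda)\zeta(\lambda)\lambda^{-1/2}$ form a precompact set in the supremum norm, and $G_n\to G$. So both assertions hold for the family $\{F\zeta\}$. For the remainder,
$$\|(1-\zeta(\omega_n))W_ne_a\|^2\le1-\|\zeta(\omega_n)W_ne_a\|^2\longrightarrow1-\|\zeta(\omega)We_a\|^2 .$$
The limit also bounds $\|(1-\zeta(\omega))We_a\|^2$. It is arbitrarily small for suitable $\zeta$, because $\omega$ is injective.
\end{proof}

\section{Simplicity of the lowest eigenvalue of $H$}\label{s3}

The main theorem is the following.

\begin{theorem}\label{main}
Let $\alpha\ne\beta$, and suppose that $H$ is bounded below, i.e., $\kappa\le1$. Then $E$ is a simple eigenvalue of $H$. The ground state is even and belongs to $D(N^{1/2})$.
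\end{theorem}

It follows from two theorems on the operator \eqref{K}. Call a nonempty set $S\subset\{1,\dots,\ell\}$ \emph{soft} if $\sum_{j\in S}U_j$ or $\sum_{j\in S}V_j$ is singular. The \emph{binding condition} is
\begin{equation}\label{bind}
E(K)<E(K_S)\quad\text{for every soft set }S .
\end{equation}
It holds trivially if all the $U_j$ and $V_j$ are positive definite. It implies that the set of all levels is not soft.

\begin{theorem}\label{general}
Assume \eqref{bind}. Then $E(K)$ is a simple eigenvalue of $K$. The ground state is even and belongs to $D(N^{1/2})$.
\end{theorem}

\begin{theorem}\label{binding}
Let $r=1$. If $U_i>0$ for some $i$ and $V_j>0$ for some $j$, then \eqref{bind} holds.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We have $(e_1\otimes\Omega,He_1\otimes\Omega)=0$ and $He_1\otimes\Omega\ne0$, so $E<0$. Take $\lambda=E$ in Lemma \ref{red}. Then $\Delta>0$, and Theorems \ref{general} and \ref{binding} apply to \eqref{UV}. The spectrum of $A^{-1/2}(H-E)A^{-1/2}$ has infimum $0$, and its kernel is $A^{1/2}\ker(H-E)$. The theorem follows.
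\end{proof}

\begin{remark}
The same proof applies to $H+\eta A$, $\eta\in\RR$, provided that $E(H+\eta A)\ne0$. For $\hh=\CC$, $\omega=f=1$ and $\eta=1/2$, this operator is $Q(\alpha,\beta)$, which is strictly positive when $\alpha\beta>1$. So we recover \cite[Theorem 3.1]{HS}.
\end{remark}

\begin{example}
Let $\|\omega^{-1/2}g\|=1$, $\epsilon\in\RR$ and $\Delta>0$. The spin-boson model with quadratic coupling is
$$\Hf+\epsilon\sigma_3-\Delta\sigma_1+\lambda\sigma_3\phi(g)^2 .$$
Here $U_j=1\pm2\lambda$ and $V_j=1$. So it has a unique ground state on its entire stability interval $|\lambda|\le1/2$. The loss of the ground state found for linear coupling in \cite{BHKP} does not occur.
\end{example}

\begin{example}\label{hardy}
For general $r$, condition \eqref{bind} cannot be replaced by the hypothesis that the set of all levels is not soft. With $\hh=\CC^3$, $\omega=1$ and $r=3$, the class \eqref{K} contains
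$$K=\begin{pmatrix}p^2&-t\\-t&q^2\end{pmatrix}\quad\text{in }\CC^2\otimes L^2(\RR^3).$$
By Hardy's inequality, its form at $(u,v)$ is at least $(1-4t^2)\|\nabla u\|^2+\big\||q|v-tu/|q|\big\|^2$. For $0<t<1/2$ it follows that $E(K)=E(K_{\{1\}})=0$, and that there is no ground state.
\end{example}

\section{Positivity of ground states}\label{s4}

We realize $\FF$ as the $L^2$ space of a Gaussian probability measure, so that $\Omega=1$ and $\phi(\psi)$ is a multiplication operator for real $\psi$. In this representation $e^{i\pi(\psi)}$ preserves positivity for real $\psi$, and so does $e^{-td\Gamma(b)}$ for every real self-adjoint operator $b\ge0$; see \cite[Chapter I]{Sim}.

\begin{lemma}\label{pos}
The semigroup $e^{-tK}$ preserves positivity. If $\sum_jV_j>0$ and $E(K)$ is an eigenvalue, then it is simple and has a strictly positive eigenvector.
\end{lemma}
\begin{proof}
The operator $e^{-t\pi\cdot V_j\pi/2}$ is a Gaussian average of the operators $e^{iy\cdot\pi}$, $y\in\RR^r$. By Lemma \ref{esa} and the Trotter product formula, $e^{-th_j}$ preserves positivity. Put $K_0=\bigoplus_jh_j$. By the Dyson series, $e^{-tK}-e^{-tK_0}$ preserves positivity as well.

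By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, it is now enough to show that an indicator function $\chi=(\chi_j)$ commuting with $K$ equals $0$ or $1$. From $(1-\chi)e^{-tK}\chi=0$ we get $(1-\chi)e^{-tK_0}\chi=0$. Thus $\chi$ commutes with $K_0$, and hence with $T$. By (b), all the $\chi_j$ equal one function $\chi_0$, which commutes with every $h_j$.

Add to $h_j$ bounded truncations of the multiplication operator $\frac12\phi\cdot(V_j-U_j)\phi$. The sums commute with $\chi_0$. They converge on the core $\DD$, hence in the strong resolvent sense, to $d\Gamma(b_j)+{\rm const}$, where $b_j=\omega_0+GV_jG^*$. Therefore $d\Gamma(b_j)\chi_0\Omega=0$ for all $j$. Since $\sum_jb_j\ge c\,\omega$ with $c>0$, we get $\chi_0\Omega\in\ker\Hf=\CC\Omega$. So $\chi_0$ is constant.
\end{proof}

\section{Existence of a ground state}\label{s5}

In this section we assume \eqref{bind}. The constants $c,C>0$ do not depend on $n$, nor on the parameter $\tau$ below. The key estimate is the following bound on the susceptibility.

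\begin{lemma}\label{susc}
Let $B$ be one of the operators $P_j\phi_a$, $P_j\pi_a$. Then, for all large $n$,
$$\big(B\Psi_n,(K_n-E_n)^{-1}B\Psi_n\big)\le C .$$
\end{lemma}
\begin{proof}
The left side is defined, because $B\Psi_n$ is odd. Using $\Gamma(i)$, we may suppose that $B=P_j\phi_a$.

\emph{Step 1: conditioning on the path of the level.} Put $\cZ(s)=\Tr e^{-\tau(K_n-sB)}$. Duhamel's formula gives
\begin{align*}
\cZ''(0)&=\tau\int_0^\tau\Tr\big(e^{-(\tau-t)K_n}Be^{-tK_n}B\big)dt\\
&\ge\tau e^{-\tau E_n}\int_0^\tau\big(B\Psi_n,e^{-t(K_n-E_n)}B\Psi_n\big)dt .
\end{align*}
As $e^{\tau E_n}\cZ(0)\to1$, it suffices to prove that
\begin{equation}\label{goal}
\limsup_{\tau\to\infty}\frac{\cZ''(0)}{\tau\cZ(0)}\le C\quad\text{for all large }n.
\end{equation}

The Dyson series in $T$ writes $\cZ(s)$ as an integral over step functions $\xi:\RR/\tau\mathbb Z\to\{1,\dots,\ell\}$ with respect to a positive measure. The integrand is the trace of the time-ordered product of the semigroups of $h_{\xi(t),n}-s1_{\xi(t)=j}\phi_a$.

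We evaluate it by Mehler's formula. The kernel of the semigroup of $\frac12p\cdot Mp+\frac12q\cdot Lq-b\cdot q$ is a positive factor, independent of $b$ and of the endpoints, times
$$\exp\Big(-\min\int\big(\tfrac12\dot q\cdot M^{-1}\dot q+\tfrac12q\cdot Lq-b\cdot q\big)dt\Big),$$
the minimum being over paths with the given endpoints. The Gaussian integration over the endpoints amounts to a further minimization. Hence the integrand is $z(\xi)e^{s^2\Theta(\xi)/2}$, where $z(\xi)>0$ and
\begin{align*}
\Theta(\xi)&=\sup_{q\neq0}\frac{1}{\cA_\xi(q)}\Big(\int_0^\tau1_{\xi(t)=j}\,x_a(t)\,dt\Big)^2,\qquad x(t)=G_n^*q(t),\\
\cA_\xi(q)&=\int_0^\tau\big(\dot q\cdot M_{\xi(t)}^{-1}\dot q+q\cdot L_{\xi(t)}q\big)dt .
\end{align*}
Here $q$ runs over the real $\tau$-periodic $H^1$ paths. Since $L_i\ge1/n$, we have $\Theta\le Cn\tau$. Normalizing the integral for $\cZ(0)$ gives a probability measure $\mathbb P$ on the paths $\xi$, and
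\begin{equation}\label{theta}
\cZ''(0)/\cZ(0)=\mathbb E[\Theta].
\end{equation}

\emph{Step 2: a lower bound on the action.} For $\nu\in\RR$ put $[\nu]=\min(\nu^2,1)$. For $\lambda>0$,
$$\Big(\lambda+\frac{\nu^2}{\Lambda\lambda}\Big)^{-1}\le\frac1\lambda\Big(1-\frac{[\nu]}{1+\Lambda\lambda^2}\Big).$$
By Lemma \ref{conv}, $W_n^*(1+\Lambda\omega_n^2)^{-1}W_n$ converges to a positive definite matrix. So for large $n$,
$$G_n^*\big(\omega_n+\nu^2(\Lambda\omega_n)^{-1}\big)^{-1}G_n\le1-c[\nu],$$
and consequently $\omega_n+\nu^2(\Lambda\omega_n)^{-1}\ge(1+c[\nu])G_nG_n^*$. Recall that $M_i^{-1}\ge(\Lambda\omega_n)^{-1}$. In terms of the orthonormal Fourier coefficients $x_\nu$ of $x$, we obtain
$$\cA_\xi(q)\ge c\sum_\nu[\nu]\,|x_\nu|^2+\int_0^\tau x\cdot U_{\xi(t)}x\,dt .$$
Define the local energy
$$e(t)=\int_0^\infty\big(|x(t+u)-x(t)|^2+x(t+u)\cdot U_{\xi(t+u)}x(t+u)\big)\frac{du}{1+u^4}.$$
Since $\int_0^\infty|e^{i\nu u}-1|^2(1+u^4)^{-1}du\le C[\nu]$, it follows that
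\begin{equation}\label{local}
\int_0^\tau e(t)\,dt\le C\cA_\xi(q).
\end{equation}

\emph{Step 3: a Poincar\'e inequality.} For $u\ge\ell$, let $S(t,u)$ be the set of levels in which $\xi$ spends time at least $1$ during $[t,t+u]$. This set is nonempty and increases with $u$. Let $R(t)\in[\ell,\infty]$ be the least $u\geq\ell$ for which it is not soft. If $R(t)<\infty$, then $\int_0^{R(t)}U_{\xi(t+u)}du\ge c$, and so
$$c|x(t)|^2\le\int_0^{R(t)}x(t)\cdot U_{\xi(t+u)}x(t)\,du\le C\big(1+R(t)^4\big)e(t).$$
Let $\tau\ge\ell$. The set $S(t,\tau)$ does not depend on $t$. On the event $\{R(0)\le\tau\}$ we therefore have $R(t)\le\tau$ for all $t$. On this event, \eqref{local} and the Schwarz inequality give
\begin{equation}\label{poinc}
\Theta(\xi)\le C\int_0^\tau\big(1+R(t)^4\big)dt .
\end{equation}

\emph{Step 4: the tail of $R$.} Choose $\delta>0$ with $E(K_S)\ge E(K)+4\delta$ for all soft $S$, and put $P_S^\perp=1-P_S$. The part of $-T$ which connects $S$ with its complement is at least $-\delta P_S-\|T\|^2\delta^{-1}P_S^\perp$. Hence there is $\theta>0$ such that $K+\theta P_S^\perp\ge E(K)+3\delta$ for all soft $S$. For large $n$ this gives $K_n+\theta P_S^\perp\ge E_n+2\delta$. So, for $\tau\ge\tau_0(n)$,
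$$\Tr e^{-\tau(K_n+\theta P_S^\perp)}\le e^{-\tau(E_n+\delta)}\le e^{-\tau\delta}\cZ(0).$$
For $u\le\tau$, H\"older's inequality for traces now yields
$$\mathbb E\Big[e^{-\theta\int_t^{t+u}1_{\xi(v)\notin S}\,dv}\Big]=\frac{\Tr\big(e^{-u(K_n+\theta P_S^\perp)}e^{-(\tau-u)K_n}\big)}{\cZ(0)}\le e^{-\delta u}.$$
If $R(t)>u\ge\ell$, then $S(t,u)$ is soft, and $\xi$ spends time less than $\ell$ outside this set during $[t,t+u]$. Summing over the soft sets, we get
$$\mathbb P(R(t)>u)\le2^\ell e^{\theta\ell}e^{-\delta u},\qquad\ell\le u\le\tau .$$
Together with \eqref{poinc} and $\Theta\le Cn\tau$, this shows that $\mathbb E[\Theta]\le C\tau+Cn\tau e^{-\delta\tau}$. By \eqref{theta}, \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{compact}
The sequence $(\Psi_n)$ is precompact, and $(\Psi_n,N\Psi_n)$ is bounded.
\end{lemma}
\begin{proof}
Put $I=2^{-1/2}\sum_jP_j\{(U_j-1)\phi+i(V_j-1)\pi\}$, with components $I_1,\dots,I_r$. For $\psi\in\hh_n$,
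$$[a(\psi),K_n]=a(\omega_n\psi)+\sum_a(\psi,g_a)I_a .$$
Let $\Phi_1,\Phi_2,\dots$ be an orthonormal eigenbasis of $K_n$ in $\Psi_n^\perp$, with eigenvalues $E_n+\epsilon_i$. Put $v_i=((\Phi_i,I_a\Psi_n))_{a=1}^r\in\CC^r$. Lemma \ref{susc} gives $\sum_i|v_i|^2/\epsilon_i\le C$. From the commutator we obtain the pull-through formula
$$(\Phi_i,a(\psi)\Psi_n)=-\big(\psi,(\omega_n+\epsilon_i)^{-1}G_nv_i\big)=-\epsilon_i^{-1/2}\big(\psi,F_{\epsilon_i}(\omega_n)W_nv_i\big),$$
where $F_\epsilon(\lambda)=\sqrt{\epsilon\lambda}/(\epsilon+\lambda)$. It holds for all $\psi\in\hh$, since both sides vanish for $\psi\perp\hh_n$. Also $(\Psi_n,a(\psi)\Psi_n)=0$ by parity. Let $\Pi$ be a projection in $\hh$. Summing the squares over $i$ and over an orthonormal basis of its range, we find
\begin{equation}\label{num}
(\Psi_n,d\Gamma(\Pi)\Psi_n)\le C\sup_{\epsilon>0}\|\Pi F_\epsilon(\omega_n)W_n\|^2 .
\end{equation}
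Since $0\le F_\epsilon\le1/2$, the choice $\Pi=1$ bounds $(\Psi_n,N\Psi_n)$.

We have $|\lambda F_\epsilon'(\lambda)|\le1/4$, so Lemma \ref{conv} applies to $\{F_\epsilon\}$. With \eqref{num} it gives
$$\lim_{m\to\infty}\limsup_{n\to\infty}(\Psi_n,d\Gamma(1-\Pi_m)\Psi_n)=0 .$$
The projection $1_{N\le m}\Gamma(\Pi_m)$ has finite rank, and its complement is at most $N/m+d\Gamma(1-\Pi_m)$. Precompactness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Psi$ be a limit point of $(\Psi_n)$. It is an even unit vector in $D(N^{1/2})$. We have $(\Psi_n,K\Psi_n)\le E_n\to E(K)$, and the form of $K$ is lower semicontinuous. Hence $\Psi$ is a ground state. It is unique by Lemma \ref{pos}.
\end{proof}

\section{Binding}\label{s6}

Let $r=1$ and write $g=g_1$. We show that a state confined to a soft set gains energy by making excursions from it. If the state is localized in the soft direction on the scale $1/s$, the cost is of order $s^2$, while the gain is at least of order $s$.

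\begin{proof}[Proof of Theorem \ref{binding}]
Let $S$ be soft. By hypothesis it is a proper subset. Using $\Gamma(i)$, we may suppose that $U_j=0$ for $j\in S$. The constants below do not depend on $n$ or $s$.

\emph{Step 1: the soft coordinate.} Let $w$ be a multiple of $1_{\omega\le\lambda}g$, with $\lambda$ large, normalized by $(\omega^{-1/2}w,\omega^{-1/2}g)=1$. We choose the spaces $\hh_n$ so that $w\in\hh_1$, and put $y=\phi(w)$. Since $\omega^{-1/2}(g-w)\perp\omega^{-1/2}g$, we have $|(g-w,\psi)|^2\le C(\psi,\omega_0\psi)$. Write $D_n=d\Gamma(\omega_n-G_nG_n^*)$. Then $(\phi-y)^2\le C(D_n+1)$ on the Fock space over $\hh_n$. By \eqref{hn},
\begin{equation}\label{comp}
D_n\le h_{j,n}\le C(D_n+y^2+\pi^2+1),\qquad j=1,\dots,\ell .
\end{equation}

\emph{Step 2: the ground state of $K_{S,n}$.} Put
$$\Xi=\lim_{t\to\infty}e^{-t(K_{S,n}-E(K_{S,n}))}\sum_{j\in S}e_j\otimes\Omega .$$
This is a nonzero nonnegative ground state of $K_{S,n}$, and the convergence holds in the graph norm. By the Dyson series and Mehler's formula, each component of the vector under the limit is a superposition, with positive weights, of Gaussians $\gamma_Z=e^{-q\cdot Zq/2}$ with $Z>0$. Here $q\cdot Zq$ is the minimum of
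$$|q(0)|^2+\int_0^t\big(\dot q\cdot M_\xi^{-1}\dot q+q\cdot L_\xi q\big)du$$
over the paths ending at $q$, and $\xi$ takes values in $S$. For $j\in S$ we have $L_j\le M_j$. Replacing $L_j$ by $M_j$ can only increase the minimum, and it gives $Z=1$ because $d\Gamma(M_j)\Omega=0$. Hence $Z\le1$.

Let $F_s=e^{-s^2y^2/2}$, $0<s\le1$. For two such Gaussians, the measure $F_s^2\gamma_Z\gamma_{Z'}dq$ is a multiple of a centered Gaussian law. Its mass is proportional to $(1+2s^2v)^{-1/2}$, where $v\geq0$ does not depend on $s$. Under this law the variance of $y$ is at most $1/(2s^2)$. The variances of $(g,Zq)$ and $(g,Z'q)$ are at most $\|g\|^2$, because the inverse covariance dominates both $Z$ and $Z'$. Note also that $\pi\gamma_Z=i(g,Zq)\gamma_Z$. Integrating over the positive weights and passing to the limit, we get, for $j\in S$,
\begin{equation}\label{gauss}
\begin{gathered}
\|F_s\Xi_j\|^2\le s^{-1}\|F_1\Xi_j\|^2,\qquad\|yF_s\Xi_j\|\le s^{-1}\|F_s\Xi_j\|,\\
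\|F_s\pi\Xi_j\|\le\|g\|\,\|F_s\Xi_j\| .
\end{gathered}
\end{equation}
The localization formula then gives
\begin{equation}\label{ims}
\begin{split}
\big(F_s\Xi,(K_{S,n}-E(K_{S,n}))F_s\Xi\big)&=\frac12\sum_{j\in S}(w,M_jw)\|s^2yF_s\Xi_j\|^2\\
&\le Cs^2\|F_s\Xi\|^2 .
\end{split}
\end{equation}
Choose $i\in S$ for which $\Phi=F_1\Xi_i$ has the largest norm. By \eqref{gauss},
\begin{equation}\label{mass}
\|\Phi\|^2\ge s\|F_s\Xi\|^2/\ell .
\end{equation}
From \eqref{ims} with $s=1$ and the first inequality in \eqref{comp} we get $(\Phi,D_n\Phi)\le C\|\Phi\|^2$. By \eqref{gauss}, $\|y\Phi\|+\|\pi\Phi\|\le C\|\Phi\|$. So \eqref{comp} yields
$$(\Phi,h_{j,n}\Phi)\le C\|\Phi\|^2\quad\text{for all }j=1,\dots,\ell .$$
In particular $\|(1-e^{-uh_{j,n}})\Phi\|\le C\sqrt u\,\|\Phi\|$.

\emph{Step 3: an excursion.} By (b) there is a walk $i=j_0,j_1,\dots,j_m=i$, with $m\le2\ell$ and $T_{j_{k-1}j_k}>0$, which leaves $S$. Fix a small $t>0$, independent of $n$ and $s$. Telescoping the product of contractions, we see that
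$$\big(\Phi,e^{-u_0h_{j_0,n}}\cdots e^{-u_mh_{j_m,n}}\Phi\big)\ge\tfrac12\|\Phi\|^2\quad\text{whenever }0\le u_k\le t .$$
Expand $(F_s\Xi,e^{-tK_n}F_s\Xi)$ in the Dyson series. All the terms are nonnegative. The walks which stay in $S$ contribute $(F_s\Xi,e^{-tK_{S,n}}F_s\Xi)$. Since $F_s\Xi_i\ge\Phi\ge0$ pointwise, the chosen walk contributes at least $c\|\Phi\|^2$. Jensen's inequality, \eqref{ims} and \eqref{mass} give
$$e^{-tE_n}\ge e^{-t(E(K_{S,n})+Cs^2)}+cs/\ell .$$
Let $n\to\infty$, and then take $s$ small. We obtain $e^{-tE(K)}>e^{-tE(K_S)}$, as required.
\end{proof}

\section{The case $\alpha=\beta$}\label{s7}

Suppose that $\kappa\le1$. Let $\mu$ be the spectral measure of $\omega$ in the vector $f/\|\omega^{-1/2}f\|$, so that $\int x^{-1}d\mu(x)=1$. Put
$$\varrho(x)=\int\frac{x^2}{x^2+y^2}\,\frac{d\mu(y)}y .$$

\begin{theorem}\label{equal}
Let $\alpha=\beta$. If $\kappa<1$, then $E$ is an eigenvalue of multiplicity two. If $\kappa=1$, then $E$ is an eigenvalue if and only if
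\begin{equation}\label{test}
\int\frac{d\mu(x)}{x^2}=\infty\quad\text{and}\quad\iint\frac{d\mu(x)\,d\mu(y)}{(x+y)^2\varrho(x)\varrho(y)}<\infty ,
\end{equation}
and in that case its multiplicity is two.
\end{theorem}

\begin{example}
Condition \eqref{test} fails for a massive field. Suppose next that $\mu$ has a density comparable to $x^s$ near $0$, with $s>0$. For $s>1$ the first condition fails. For $s\le1$ we have $\varrho(x)\asymp x^s$ near $0$, and the second fails. In these cases, at $\kappa=1$, $H$ has a ground state if and only if $\alpha\neq\beta$. On the other hand, \eqref{test} holds if the density near $0$ is $(\log x)^{-2}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{equal}]
Now $\Delta=0$ in \eqref{rabi}, and its two diagonal blocks are conjugate under $\Gamma(i)$. Each has the form \eqref{K} with $\ell=1$. For $\kappa<1$ we apply Theorem \ref{general}.

Let $\kappa=1$ and $h=\Hf-I$, where $I=\frac12(a(g)^2+a^*(g)^2)$. By Lemma \ref{pos}, $h$ has at most one ground state, up to a scalar. The modes orthogonal to the cyclic subspace of $g$ are free. So we may take $\hh=L^2(\mu)$, $\omega(x)=x$ and $g=1$.

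\emph{Step 1: the overlap criterion} (compare \cite{LMS}). Let $\nu$ be the spectral measure of $h$ in $\Omega$. The bottom of its support is $E(h)$, since $(F,e^{-th}F)\le\|F\|_\infty^2(\Omega,e^{-th}\Omega)$ in the representation of Section \ref{s4}. By the spectral theorem,
$$(\Omega,e^{-th}\Omega)/\|e^{-th}\Omega\|\longrightarrow\nu(\{E(h)\})^{1/2}.$$
By Lemma \ref{pos}, this limit is positive exactly when $h$ has a ground state.

For a nonnegative symmetric kernel $X$, put
$$Y(x)=\int X(x,y)d\mu(y),\qquad\Phi_X=\exp\Big(\frac12\iint X(x,y)a^*(x)a^*(y)\,d\mu\,d\mu\Big)\Omega ,$$
where $\Phi_X$ is understood as a sequence of wave functions. All the terms of the Dyson series of $e^{-t(\Hf-\lambda I)}\Omega$ have nonnegative wave functions. At $\lambda=1$ the series sums to $e^{-th}\Omega$. To see this, replace $I$ by $1_{N\le m}I1_{N\le m}$, and use monotone and strong resolvent convergence as $m\to\infty$.

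Since $a(1)^2\Phi_X=(\int Yd\mu+a^*(Y)^2)\Phi_X$, the Dyson series equals $c_t\Phi_{X_t}$ as a formal power series in $\lambda$, where $\log c_t=\frac\lambda2\int_0^t\!\int Y_u\,d\mu\,du$ and
$$X_t(x,y)=\lambda\int_0^te^{-u(x+y)}\big(1+Y_{t-u}(x)Y_{t-u}(y)\big)du .$$
By induction, the coefficients of $X_t$ are nonnegative and increase with $t$. Their limits are the coefficients of the power series solving
\begin{equation}\label{ric}
X(x,y)=\lambda\,\frac{1+Y(x)Y(y)}{x+y}.
\end{equation}
Symmetrizing shows that $b=\int x^{-1}Yd\mu$ satisfies $b=\lambda(1+b^2)/2$. Thus $b=(1-\sqrt{1-\lambda^2})/\lambda$.

From now on we sum the series at $\lambda=1$, so that $b=1$. By monotone convergence, $\|e^{-th}\Omega\|/(\Omega,e^{-th}\Omega)\uparrow\|\Phi_X\|$. Diagonalizing $X$, one sees that $\|\Phi_X\|$ is finite exactly when $X$ is Hilbert--Schmidt with $\|X\|<1$, its value then being $\det(1-X^2)^{-1/4}$. It remains to show that this condition is \eqref{test}.

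\emph{Step 2: the Hilbert--Schmidt norm.} Put
$$m_0(z)=\int\frac{d\mu(y)}{z+y},\qquad m_1(z)=\int\frac{Y(y)\,d\mu(y)}{z+y}.$$
Then $m_0(0)=m_1(0)=1$, and \eqref{ric} gives $Y(1-m_1)=m_0$. This is a form of Chandrasekhar's $H$-equation, and we use its classical factorization \cite{Cha}. For $x>0$, partial fractions give
$$|m_0(ix)|^2=2\,{\rm Re}\int\frac{m_0(y)\,d\mu(y)}{y+ix},\qquad|m_1(ix)|^2=2\,{\rm Re}\int\frac{Y(y)m_1(y)\,d\mu(y)}{y+ix}.$$
Therefore
$$|1-m_1(ix)|^2=1-|m_0(ix)|^2=\int2m_0(y)\,\frac{x^2}{x^2+y^2}\,\frac{d\mu(y)}y\asymp\varrho(x).$$
For the last comparison, fix $y_0$ with $\mu((0,y_0])>0$. The part $y\le y_0$ of $\varrho(x)$ is at least a fixed fraction of $\varrho(x)$, and $m_0(y_0)\le m_0\le1$ there.

Next, $1-m_1(z)=\int\frac z{z+y}\,Y(y)\,y^{-1}d\mu(y)$. For $z=ix$ the integrand lies in the first quadrant, so $|1-m_1(ix)|\asymp1-m_1(x)$. Hence $Y^2\asymp m_0^2/\varrho$. Since $m_0\asymp1$ on $(0,1]$ and $\varrho\asymp1$ on $[1,\infty)$, we get $1+Y^2\asymp1/\varrho$.

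The kernel $(x+y)^{-2}$ is positive definite. By the Schwarz inequality, $\iint X^2d\mu\,d\mu$ is thus comparable to
$$\iint\frac{(1+Y(x)^2)(1+Y(y)^2)}{(x+y)^2}\,d\mu(x)\,d\mu(y).$$
So $X$ is Hilbert--Schmidt exactly when the second condition in \eqref{test} holds.

\emph{Step 3: the operator norm.} We have
$$\int X(x,y)\frac{d\mu(y)}y=\frac{1-m_0(x)+Y(x)(1-m_1(x))}x=\frac1x .$$
Hence, for $0\le\psi\in L^2(\mu)$,
$$\|\psi\|^2-(\psi,X\psi)=\frac12\iint X(x,y)\frac{(x\psi(x)-y\psi(y))^2}{xy}\,d\mu(x)\,d\mu(y).$$
So $\|X\|\le1$. If $X$ is compact, then $\|X\|=1$ exactly when $1/x\in L^2(\mu)$. This gives the first condition in \eqref{test}.
\end{proof}

\section{Concluding remarks}
Two questions are not settled here. The first concerns the spectrum above $E$. For a massless field with a smooth positive spectral density and $\alpha\ne\beta$, we expect it to be absolutely continuous, but our Euclidean estimates say nothing about embedded eigenvalues. The second concerns the sign condition on $T$ in (b). For two levels it can always be arranged by a change of phases, provided that the levels are coupled. For three or more levels it is a real restriction, and we use it both for uniqueness and in Lemma \ref{susc}.

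\end{document}
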